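\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sc}{\mathbf{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\tG}{\widetilde{G}}

\begin{document}

\title{Stable commutator length in the braided Thompson group\\ and the plane minus a Cantor set}
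\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which elements of the braided Thompson group $bV$ have positive stable commutator length, answering a question of Fournier-Facio, Lodha and Zaremsky, and we solve the same problem for the mapping class group of the plane minus a Cantor set. To every mapping class that is loxodromic on the loop graph we attach a \emph{core}: its restriction to a canonical subsurface, in general of infinite type. Our first main result is that a mapping class has positive stable commutator length if and only if it is loxodromic and no positive power of its core is conjugate to its inverse. Our second main result is that in $bV$ the only other source of stable commutator length is the rotation number, and that an element whose stable commutator length vanishes has powers of bounded commutator length. Along the way we show that cores classify quasi-axes in the loop graph, and that $bV$ contains no parabolic isometries of this graph.
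\end{abstract}

\section{Introduction}

Let $K$ be a Cantor set in the plane. The group $G=MCG(\R^2\setminus K)$ is a basic example of a \emph{big} mapping class group, meaning that of a surface whose fundamental group is not finitely generated. It has a finitely presented dense subgroup, the braided Thompson group $bV$ of Brin \cite{brin07} and Dehornoy \cite{dehornoy}. Both groups are perfect, and neither is uniformly perfect. This was proved for $G$ by Bavard \cite{bavard}, following a programme of Calegari \cite{blog}, and for $bV$ by Fournier-Facio, Lodha and Zaremsky \cite{FFLZ}.

In this paper we identify the elements responsible for this. In a perfect group $\Gamma$, write $\cl(g)$ for the least number of commutators whose product is $g$. The \emph{stable commutator length} of $g$ is $\scl(g)=\lim_n\cl(g^n)/n$. A \emph{homogeneous quasimorphism} is a map $q\colon\Gamma\to\R$ that satisfies $q(g^n)=nq(g)$ and has finite \emph{defect} $D(q)=\sup|q(gh)-q(g)-q(h)|$. By Bavard duality \cite{cbavard}, $\scl(g)$ is the supremum of $|q(g)|/2D(q)$ over the non-zero such maps. Question~1.4 of \cite{FFLZ} asks for the elements of $bV$ on which $\scl$ does not vanish. Field, Patel and Rasmussen \cite{FPR} ask about the zero set of $\scl$ in $G$ and similar groups.

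For surfaces of finite type the problem was solved by Bestvina, Bromberg and Fujiwara \cite{BBF}. Their solution rests on the Nielsen--Thurston decomposition and on proper discontinuity properties of curve graphs. The first is a central open problem in infinite type (see \cite{BFT,BCW}), and the second fail there \cite{BG,rasmussen}. \\

The group $G$ acts on the hyperbolic \emph{loop graph} $\LL$, which is equivariantly quasi-isometric to the ray graph of \cite{blog,bavard}. By work of Bavard and Walker \cite{BW}, a loxodromic element $f$ has finitely many attracting and repelling rays issuing from infinity. These rays fill a subsurface $\Sigma_f$, and $f$ restricts to a mapping class $f^\circ$ of $\Sigma_f$, which we call its \emph{core} (Definition~\ref{def:core}). If $f$ is pseudo-Anosov on a finite-type subsurface around infinity, then the core is that pseudo-Anosov map. In general $\Sigma_f$ has infinite type. Two cores are \emph{conjugate} if, up to isotopy, they are conjugate by an orientation-preserving homeomorphism of the underlying surfaces that fixes infinity. This homeomorphism is not required to extend to $\R^2\setminus K$. Borrowing a term from \cite{BBF}, we call $f$ \emph{chiral} if there is no $m>0$ for which $f^m$ and $f^{-m}$ have conjugate cores.

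Our two main theorems follow. In the second, $\rot\colon bV\to\R$ is the rotation number (Section~\ref{ss:rays}), which extends the fractional Dehn twist coefficient of braids.

\begin{theorem}\label{thm:G}
An element of $MCG(\R^2\setminus K)$ has positive stable commutator length if and only if it is loxodromic and chiral.
\end{theorem}

\begin{theorem}\label{thm:bV}
Let $g\in bV$.
\begin{enumerate}[(i)]
\item If $g$ is loxodromic and chiral, then $\scl(g)>0$.
\item Otherwise $\scl(g)=|\rot(g)|/2$, and this number is rational.
\item If $\scl(g)=0$, then $\cl(g^n)$ is bounded independently of $n$.
\end{enumerate}
\end{theorem}

To our knowledge, Theorem~\ref{thm:G} is the first complete description of the zero set of $\scl$ on a big mapping class group where this function is non-trivial. It is a consequence of a rigidity theorem, which also finds all linear relations among the values of quasimorphisms. Following Bestvina and Fujiwara \cite{BF}, write $f\sim g$ if arbitrarily long segments of a quasi-axis of $f$ can be translated so as to run alongside a quasi-axis of $g$, in the same direction.

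\begin{theorem}\label{thm:rigid}
Two loxodromic elements $f,g\in G$ satisfy $f\sim g$ if and only if $f^m$ and $g^n$ have conjugate cores for some $m,n>0$. In this case $mq(f)=nq(g)$ for every homogeneous quasimorphism $q$ on $G$. If $f_1,\dots,f_r$ are chiral and $f_i\not\sim f_j^{\pm1}$ for $i\ne j$, then homogeneous quasimorphisms take arbitrary values on $f_1,\dots,f_r$.
\end{theorem}

This is an infinite-type counterpart of \cite[Proposition~6]{BF} and of the separation theorem of Calegari and Fujiwara \cite{CF}. The closest earlier results are the following. Bavard \cite{bavard} exhibited loxodromic elements with positive $\scl$ and with zero $\scl$. Bavard and Walker \cite{BW} used the number of attracting rays to tell quasi-axes apart. Rasmussen \cite{rasmussen} showed that the elements with the weak discontinuity property WWPD are exactly those that are pseudo-Anosov on a finite-type subsurface around infinity. Theorem~\ref{thm:rigid} applies to all loxodromic elements.

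For Theorem~\ref{thm:bV} we also need to understand the dynamics of elements of $bV$. Whether $G$ has parabolic elements was asked in \cite{BFT}. In $bV$ there are none.

\begin{theorem}\label{thm:dichotomy}
Every element of $bV$ has rational rotation number, and either is loxodromic or has bounded orbits in $\LL$.
\end{theorem}

For ordinary braids the criterion takes a classical form. The \emph{outer component} of a braid is its Nielsen--Thurston component adjacent to the boundary of the disc. We regard it as a mapping class of a punctured sphere with one distinguished puncture.

\begin{corollary}\label{cor:braids}
An element $[T,\beta,T]\in bV$ has positive stable commutator length if and only if $\beta$ has non-zero fractional Dehn twist coefficient, or its outer component is a pseudo-Anosov map with no positive power conjugate to its inverse. Every non-negative rational number is the stable commutator length of such an element.
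\end{corollary}

In particular $bV$ has no spectral gap, unlike finite-type mapping class groups \cite{BBF}. The zero set of $\scl$ in $G$ is closed by \cite{FPR}, where it is asked whether it is also open.

\begin{corollary}\label{cor:open}
The set $\{f\in G\mid\scl(f)=0\}$ is not open.
\end{corollary}

We do not compute $\scl$ on chiral elements, and we do not give an algorithm for recognising them when the core has infinite type. This leaves:

\begin{question}
Is chirality decidable in $bV$? Is $\scl$ rational on all of $bV$?
\end{question}

To prove Theorem~\ref{thm:rigid} we replace the quasi-axis of $f$ by a canonical family of loops, obtained by surgering its attracting rays with its repelling rays. These are the unicorn arcs of Hensel, Przytycki and Webb \cite{HPW}, which were used to describe $\partial\LL$ in \cite{BW}. The key point is that translates of two such families which stay close for a long time must agree exactly in the middle. A limiting argument then produces a homeomorphism of cores. Our upper bounds on commutator length use ideas from \cite{blog,FPR,SC}. The proof of Theorem~\ref{thm:dichotomy} is modelled on the escaping sets of Handel--Miller theory \cite{CCF}, but uses none of its results.

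\section{Braided Thompson groups and the loop graph}

\subsection{Braided tree pairs as mapping classes}

Realise $K=\{0,1\}^{\mathbf N}$ as the middle-thirds set on the horizontal axis. Let $S=\R^2\setminus K$, and let $p$ be the puncture at infinity. Fix a round disc $D$ with $K$ in its interior. For a finite binary word $w$, let $D_w$ be the image of $D$ under the positive homothety that takes $K$ to the cone of words beginning with $w$. We choose $D$ so that $D_0$ and $D_1$ are disjoint and lie in the interior of $D$. A finite rooted binary tree $T$ then determines a family of disjoint \emph{leaf discs} covering $K$.

Let $\tG$ be the mapping class group of $D\setminus K$ relative to $\partial D$. The natural map $\pi\colon\tG\to G$ is onto, and its kernel is generated by the boundary twist $z$, which is central. Let $H_T\le\tG$ be the subgroup supported in the leaf discs of $T$. These subgroups form a basis of neighbourhoods of the identity in the topological group $\tG$. We write $H$ for the subgroup supported in $D_0\cup D_1$.

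An element of $bV$ is a class $[T_-,\beta,T_+]$, where $T_\pm$ are trees with $n$ leaves and $\beta\in B_n$. It acts by carrying the leaf discs of $T_+$ to those of $T_-$ along the braid $\beta$, without rotating them. This embeds $bV$ in $\tG$ and in $G$; see \cite[Section~4]{FFLZ}. The group $bV$ is perfect \cite{zaremsky}. The next lemma is a variant of a result of Skipper and Wu \cite{SW}.

\begin{lemma}\label{lem:dense}
The subgroup $bV$ is dense in $\tG$.
\end{lemma}

\begin{proof}
Let $f\in\tG$ and let $T$ be a tree. The curves $f(\partial D_w)$, for $w$ a leaf of $T$, miss the leaf discs of some large tree $T_-$. Say $f(D_w)$ contains $n_w\geq1$ of these discs. Expand $T$ to a tree $T_+$ with $n_w$ leaves below each $w$. By changing $f$ inside the discs $D_w$, we can make it send each leaf disc of $T_+$ to a leaf disc of $T_-$ by a positive homothety. The result differs from some $[T_-,\beta,T_+]$ by twists about the boundaries of the leaf discs of $T_+$. These twists lie in $H_T$, so $fH_T$ meets $bV$.
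\end{proof}

\subsection{Rays and loops}\label{ss:rays}

Give $S$ a complete hyperbolic metric of the first kind in which $p$ is a cusp. Identify its universal cover with the upper half-plane, so that $p$ lifts to $\infty$ with stabiliser generated by $x\mapsto x+1$. Lifts of homeomorphisms extend to the circle at infinity \cite{BW,CC}. Hence $G$ acts on complete geodesics. It preserves crossings, and the order in which a geodesic crosses a family of disjoint geodesics.

The oriented geodesics issuing from $p$ form a circle $\Sc=\R/\Z$. The simple ones are called \emph{rays}, and a ray that ends at $p$ is a \emph{loop}. Crossing is an open condition, so the set of rays is closed in $\Sc$. Fix a horocyclic neighbourhood $N$ of $p$ so small that a simple geodesic can meet its closure only by running straight out of the cusp. If a ray meets a simple closed geodesic $c$, the associated \emph{lasso} is the loop that follows the ray until it first meets $c$, goes once around $c$, and returns.

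An element of $\tG$ has a preferred lift, namely the one that is the identity on a horoball at $\infty$. This gives an action of $\tG$ on $\R$ that covers the action of $G$ on $\Sc$. We choose $z$ so that it acts as $x\mapsto x+1$. The translation number of this action is a homogeneous quasimorphism $\rot\colon\tG\to\R$ of defect at most $1$. On a braid group it is the fractional Dehn twist coefficient \cite{malyutin}.

The vertices of the \emph{loop graph} $\LL$ are the loops up to reversal, and two vertices are adjacent if they are disjoint. Let $d$ be its metric. As a basepoint we take the loop $o$ represented by a vertical line between $D_0$ and $D_1$. An element $f$ is \emph{loxodromic} if $\tau(f)=\lim_n d(o,f^no)/n$ is positive. It then has attracting and repelling fixed points $f^\pm\in\partial\LL$.

We use the following facts. The first two are due to Bavard and Walker \cite[Theorems~5.4.1, 5.7.1, 6.6.1 and 7.1.1]{BW}. The last two are due to Rasmussen \cite[Theorem~1.1, Lemmas~3.1 and 3.2]{rasmussen}.

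\begin{theorem}\label{thm:BW}
The graph $\LL$ is connected and hyperbolic. There is a $G$-equivariant assignment of a non-empty set $\CC(\xi)$ of rays, none of them loops, to each $\xi\in\partial\LL$, with the following properties.
\begin{enumerate}[(i)]
\item If $\xi\neq\eta$, then every ray in $\CC(\xi)$ crosses every ray in $\CC(\eta)$.
\item If $f$ is loxodromic, then $\CC(f^+)$ and $\CC(f^-)$ are finite and alternate around $\Sc$.
\item If $\xi_n\to\xi$ and $\CC(\xi)$ is finite, then every neighbourhood of $\CC(\xi)$ in $\Sc$ contains $\CC(\xi_n)$ for all large $n$.
\item If $f$ preserves an essential finite-type subsurface $W\supset N$ and is pseudo-Anosov on it, then $f$ is loxodromic and the rays in $\CC(f^\pm)$ lie in $W$.
\end{enumerate}
\end{theorem}

In terms of the boundary, $f\sim g$ means that there are $h_n\in G$ with $h_nf^+\to g^+$ and $h_nf^-\to g^-$. The quasi-axes $\{h_nf^ko\mid k\in\Z\}$ then pass within a bounded distance of $o$. So after multiplying $h_n$ on the right by powers of $f$, we may assume that $d(o,h_no)$ is bounded. It follows that $h_n^{-1}g^\pm\to f^\pm$, so the relation is symmetric.

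The next lemma is essentially \cite[Proposition~5]{BF}. We repeat the argument because the hypotheses there are slightly different.

\begin{lemma}\label{lem:BF}
Let $f,g_1,\dots,g_r$ be loxodromic, with $f\not\sim f^{-1}$ and $f\not\sim g_j^{\pm1}$ for all $j$. Then some homogeneous quasimorphism on $G$ is positive on $f$ and zero on every $g_j$.
\end{lemma}

\begin{proof}
For a path $w$ in $\LL$ and a positive integer $\omega\le|w|/2$, set
\[
c_w(\gamma)=d(o,\gamma o)-\min_\alpha\big(|\alpha|-\omega|\alpha|_w\big).
\]
Here $\alpha$ ranges over paths from $o$ to $\gamma o$, and $|\alpha|_w$ is the largest number of non-overlapping translates of $w$ in $\alpha$. By \cite[Lemma~3.3 and Proposition~3.10]{fujiwara}, minimising paths are $(2,4\omega)$-quasi-geodesics, and $\gamma\mapsto c_w(\gamma)-c_w(\gamma^{-1})$ has finite defect.

Choose $\kappa$ such that $d(o,f^no)\le n\tau(f)+\kappa$ for all $n\geq0$, and fix $\omega>\kappa$. For large $n$ let $w_n$ be a geodesic from $o$ to $f^no$. Concatenating translates of $w_n$ shows that $c_{w_n}(f^{nk})\ge k(\omega-\kappa)$ for $k>0$.

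Let $g$ be $f^{-1}$ or some $g_j^{\pm1}$. Suppose that for infinitely many $n$, the function $c_{w_n}$ is non-zero on some positive power of $g$. By the Morse lemma, a translate of $w_n$ then stays uniformly close to a quasi-axis of $g$, and runs in the positive direction. Recentring at the midpoint gives $f\sim g$, a contradiction. So for large $n$, the homogenisation of $\gamma\mapsto c_{w_n}(\gamma)-c_{w_n}(\gamma^{-1})$ is as required.
\end{proof}

\section{Cores of loxodromic elements}

\subsection{Unicorns}

Let $a$ and $b$ be rays that cross and are not loops. Parametrise each by arc length, so that it lies in $N$ exactly at negative times, and let
\[
X(a,b)=\{(s,t)\mid a(s)=b(t)\}\subset(0,\infty)^2.
\]
By transversality, bounded subsets of $X(a,b)$ are finite. Since $a$ and $b$ are simple, distinct points of $X(a,b)$ differ in both coordinates.

\begin{definition}[Corner, unicorn]
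A \emph{corner} of $(a,b)$ is a minimal element of $X(a,b)$ for the product order. Given a corner $(s,t)$, follow $a$ from $p$ to $a(s)$, and return to $p$ along $b$. This arc is simple by minimality, and it is essential since $a$ and $b$ are geodesics. The loop that it determines is the \emph{unicorn} of the corner.
\end{definition}

We order the corners by increasing $s$, or equivalently by decreasing $t$. There is at least one corner, and there are only finitely many between any two. So the corners are indexed by an interval of $\Z$. The ordered sequence of unicorns can be read off from the endpoints of lifts of $a$ and $b$, so it depends $G$-equivariantly on $(a,b)$.

\begin{lemma}\label{lem:stable}
Let $a_n\to a$ and $b_n\to b$ in $\Sc$, where $a_n$ and $b_n$ are rays that are not loops. Then any finite block of consecutive unicorns of $(a,b)$ is, for all large $n$, a block of consecutive unicorns of $(a_n,b_n)$.
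\end{lemma}

\begin{proof}
Choose a box $[0,s_0]\times[0,t_0]$ that contains the given corners and no others, and whose boundary misses $X(a,b)$. The rays converge in the $C^1$ topology on compact intervals. By transversality, for large $n$ the part of $X(a_n,b_n)$ in the box is a small perturbation of the part of $X(a,b)$ in the box, with the same ordering in each coordinate. The corners in the box are the minimal elements of this finite set, and they are consecutive. Corresponding corners give properly homotopic arcs, and hence the same unicorns.
\end{proof}

Now let $f$ be loxodromic. Let $U(f)$ be the set of all unicorns of all pairs $(a,b)\in\CC(f^+)\times\CC(f^-)$. This set is $f$-invariant. Choose $k>0$ such that $f^k$ fixes every ray in $\CC(f^\pm)$. Then $f^k$ acts on the corners of each pair by an order-preserving bijection. It fixes no corner, because it fixes no loop. So the unicorns of $(a,b)$ form a bi-infinite sequence $(u_i)_{i\in\Z}$, and
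\begin{equation}\label{eq:shift}
f^ku_i=u_{i+l}\quad\text{for some $l\neq0$ and all $i$.}
\end{equation}
In particular $d(o,u_i)\to\infty$ as $|i|\to\infty$.

\subsection{The core}

For a finite non-empty set $F$ of loops, let $W(F)$ be the open finite-type subsurface with geodesic boundary that is filled by $N$ and the loops in $F$. Its complementary components in the plane are called \emph{holes}. Each hole is a disc that meets $K$ in a Cantor set. For any non-empty set $U$ of loops, let $\Sigma(U)$ be the union of the $W(F)$ over finite $F\subset U$. This is a connected open $\pi_1$-injective subsurface of $S$ that contains $N$.

\begin{lemma}\label{lem:limit}
Let $\theta\colon U\to U'$ be a bijection between non-empty sets of loops. Suppose that the restriction of $\theta$ to each finite set is induced by an element of $G$. Then there is an orientation-preserving homeomorphism $\theta_*\colon\Sigma(U)\to\Sigma(U')$, fixing $p$, that agrees up to isotopy on each $W(F)$ with any element of $G$ inducing $\theta$ on $F$. It is unique up to isotopy. In particular, $\theta\mapsto\theta_*$ respects composition.
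\end{lemma}

\begin{proof}
We first check that a mapping class fixing each oriented loop in $F$ is isotopic to the identity on $W(F)$. This is the Alexander method. Lift the mapping class so that it fixes a lift $\tilde u$ of a loop in $F$. For each $u'\in F$, the lifts of $u'$ that cross $\tilde u$ form a finite ordered set, so they are all fixed. The lifts of loops in $F$ that end at a given endpoint of $\tilde u$ form an ordered set of type $\Z$ containing $\tilde u$, so they are also fixed. By connectedness, all the lifts in one component of the preimage of $N\cup\bigcup F$ are fixed. So the lifted map commutes with the stabiliser of this component, which is $\pi_1W(F)$.

Now exhaust $U$ by finite sets $F_1\subset F_2\subset\cdots$, and let $h_n\in G$ induce $\theta$ on $F_n$. Shrink the $W(F_n)$ slightly to closed subsurfaces $Y_n\subset\operatorname{int}Y_{n+1}$ that still exhaust $\Sigma(U)$. Obtain $Y_n'$ from $W(\theta F_n)$ in the same way. After an isotopy, $h_n$ maps $Y_n$ onto $Y_n'$. By the first paragraph, $h_{n+1}$ and $h_n$ are isotopic on $Y_n$. Since $Y'_{n+1}$ is essential and contains a neighbourhood of $p$, the isotopy can be taken inside it. By isotopy extension we may assume inductively that $h_{n+1}=h_n$ on $Y_n$. The union of the maps $h_n|_{Y_n}$ is the required homeomorphism.

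Two homeomorphisms with the stated property induce the same isomorphism of fundamental groups, up to conjugacy. So they are homotopic, and hence isotopic \cite{epstein,CC}.
\end{proof}

\begin{definition}[Core]\label{def:core}
For loxodromic $f$, let $\Sigma_f=\Sigma(U(f))$. The \emph{core} $f^\circ$ is the mapping class of $\Sigma_f$ given by applying Lemma~\ref{lem:limit} to the bijection $f\colon U(f)\to U(f)$.
\end{definition}

For $m\ne0$ we have $\Sigma_{f^m}=\Sigma_f$ and $(f^m)^\circ=(f^\circ)^m$. Also, $f^\circ$ acts on the loops contained in $\Sigma_f$ just as $f$ does.

\begin{lemma}\label{lem:pA}
If $f$ is pseudo-Anosov on an invariant essential finite-type subsurface $W\supset N$, then its core is $f|_W$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:BW}(iv) the unicorns lie in $W$. So $\Sigma_f$ is an invariant essential subsurface of $W$ that contains a loop. A pseudo-Anosov map preserves no essential multicurve, so $\Sigma_f$ is all of $W$.
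\end{proof}

\subsection{Rigidity of quasi-axes}

\begin{proposition}\label{prop:rigid}
Let $f$ and $g$ be loxodromic with $f\sim g$. Then there are $m,m'>0$ with $m\tau(f)=m'\tau(g)$ such that $f^m$ and $g^{m'}$ have conjugate cores.
\end{proposition}

\begin{proof}
Choose $h_n$ with $h_nf^\pm\to g^\pm$ and $d(o,h_no)$ bounded. We pass to subsequences freely.

\emph{Step 1: matching the rays.} By Theorem~\ref{thm:BW}(iii), we may assume that $h_na$ converges to some $\sigma(a)\in\CC(g^+)$ for each $a\in\CC(f^+)$, and likewise for $\CC(f^-)$. Suppose that $\sigma(a)=\sigma(a')$ for distinct $a,a'\in\CC(f^+)$. Then one of the two arcs of $\Sc$ between $h_na$ and $h_na'$ shrinks to a point. By alternation, this arc contains a point of $h_n\CC(f^-)$. So $\sigma(a)\in\CC(g^+)\cap\CC(g^-)$, which is impossible. The same argument applies with the signs exchanged. Hence the maps $\sigma\colon\CC(f^\pm)\to\CC(g^\pm)$ are injective. Since $\sim$ is symmetric, these finite sets have the same size, and the maps are bijective.

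\emph{Step 2: matching the unicorns.} Fix $(a,b)\in\CC(f^+)\times\CC(f^-)$. Let $(u_i)$ be its sequence of unicorns, and let $(u'_i)$ be that of $(\sigma a,\sigma b)$. The pair $(h_na,h_nb)$ has unicorns $(h_nu_i)$. By Lemma~\ref{lem:stable} there are integers $c_n$, and $J_n\to\infty$, such that
\[
h_nu_{i+c_n}=u'_i\qquad\text{for }|i|\le J_n.
\]
The loops $u_{c_n}=h_n^{-1}u'_0$ stay within a bounded distance of $o$. So $c_n$ is bounded, by \eqref{eq:shift}. After passing to a subsequence and reindexing $(u_i)$, we have $c_n=0$.

Do this for each of the finitely many pairs $(a,b)$. Then for every $u\in U(f)$ the sequence $h_nu$ is eventually constant, and we call its eventual value $\theta(u)$. By Step~1, $\theta$ is a bijection $U(f)\to U(g)$. On each finite set it is induced by some $h_n$. In particular it preserves distances in $\LL$.

\emph{Step 3: equivariance.} Fix $(a,b)$ again. By \eqref{eq:shift}, suitable powers of $f$ and $g$ shift $(u_i)$ and $(u'_i)$ by the same amount. So there are $m>0$ and $m'\ne0$ with $\theta f^mu_i=g^{m'}\theta u_i$ for all $i$. Since $\theta$ preserves distances, $m\tau(f)=|m'|\tau(g)$.

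We claim that $m'>0$. Write $u=u_0$. For fixed $j>0$ and large $n$, we have an equality of Gromov products
\[
\big(\theta f^{mj}u\mid h_nf^+\big)_{\theta u}=\big(f^{mj}u\mid f^+\big)_u .
\]
Let $n\to\infty$, and then $j\to\infty$. This shows that $g^{m'j}\theta u=\theta f^{mj}u$ converges to $g^+$, which proves the claim.

The ratio $m'/m=\tau(f)/\tau(g)$ does not depend on $(a,b)$. So after passing to multiples we may use the same $m$ and $m'$ for all pairs, and then $\theta f^m=g^{m'}\theta$ on all of $U(f)$. By Lemma~\ref{lem:limit}, $\theta_*$ conjugates $(f^m)^\circ$ to $(g^{m'})^\circ$.
\end{proof}

The converse uses the fact that all holes look alike.

\begin{lemma}\label{lem:extend}
Suppose that $f^m$ and $g^n$ have conjugate cores. Then there are loops $u,u'$ such that for every $k\in\Z$, some $h_k\in G$ satisfies $h_ku=u'$ and $h_kf^{mk}u=g^{nk}u'$. In particular, $g^{-nk}h_kf^{mk}h_k^{-1}$ fixes $u'$.
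\end{lemma}

\begin{proof}
Let $h\colon\Sigma_f\to\Sigma_g$ be a conjugating homeomorphism. Take $u\in U(f)$ and set $u'=h(u)$. Then $h(f^{mk}u)=g^{nk}u'$. Choose a closed essential finite-type subsurface $Y\subset\Sigma_f$ that contains a neighbourhood of $p$ and the loops $u$ and $f^{mk}u$. Both $Y$ and $h(Y)$ are $\pi_1$-injective in $S$. So each of their boundary curves bounds a disc in the plane that meets $K$ in a Cantor set. Any orientation-preserving homeomorphism between the boundaries of two such discs extends over the discs, matching the Cantor sets. Hence $h|_Y$ extends to the required $h_k$.
\end{proof}

\section{Stable commutator length on $MCG(\R^2\setminus K)$}

We begin with an upper bound. Its first assertion is a standard trick, used in this setting in \cite{blog,FPR}. Its last assertion reflects Schaffer-Cohen's theorem that $G$ is quasi-isometric to $\LL$ \cite{SC}.

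\begin{lemma}\label{lem:upper}
Every element of $H$ is a product of two commutators in $\tG$. The groups $\tG$ and $G$ are perfect. There is a constant $C$ such that
\[
\cl_G(f)\le C\big(1+d(u,fu)\big)
\]
for all $f\in G$ and all loops $u$.
\end{lemma}

\begin{proof}
Let $x$ be the element of Thompson's group $F\le bV$ that sends $D_{00},D_{01},D_1$ to $D_0,D_{10},D_{11}$. The discs $x^iD_{01}$, for $i\ge0$, are disjoint and shrink to a point of $K$. If $k$ is supported in $D_{01}$, then the infinite product $k_\infty=\prod_{i\ge0}x^ikx^{-i}$ defines an element of $\tG$, and $k=[k_\infty,x]$. Each of $D_0$ and $D_1$ can be moved to $D_{01}$ by an element of $\tG$, so the first assertion follows. By Lemma~\ref{lem:dense} we have $\tG=bV\cdot H$, so $\tG$ and its quotient $G$ are perfect.

A loop divides $K$ into two Cantor sets, and two distinct disjoint loops divide it into three. So $G$ is transitive on the vertices of $\LL$ and on its oriented edges. We may therefore assume that $u=o$. The stabiliser $G_o$ contains $\pi(H)$ with index two, so $\cl_G$ is bounded on $G_o$. Fix $s\in G$ with $d(o,so)=1$. If $d(o,fo)=n\geq1$, then $f$ is a product of $n$ elements of $G_osG_o$. The estimate follows.
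\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
If $f\sim g$, then Proposition~\ref{prop:rigid} gives positive powers with conjugate cores. Conversely, suppose that $f^m$ and $g^n$ have conjugate cores. The elements $h_k$ from Lemma~\ref{lem:extend} carry longer and longer segments of a quasi-axis of $f$ along a quasi-axis of $g$, so $f\sim g$. By Lemma~\ref{lem:upper}, the elements $g^{-nk}h_kf^{mk}h_k^{-1}$ have bounded commutator length. So for any homogeneous quasimorphism $q$, the quantity $k\big(mq(f)-nq(g)\big)$ is bounded in $k$, and hence is zero.

If $f$ is chiral, then $f\not\sim f^{-1}$. Indeed, otherwise Proposition~\ref{prop:rigid} would apply with $g=f^{-1}$, and the equality of translation lengths would force $m=m'$. The last statement now follows by applying Lemma~\ref{lem:BF} to each $f_i$ and taking linear combinations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
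If $f$ is loxodromic and chiral, then $\scl(f)>0$ by Theorem~\ref{thm:rigid} and Bavard duality. If $f$ is not loxodromic, then $\scl(f)\le C\tau(f)=0$ by Lemma~\ref{lem:upper}. Finally, suppose that $f^m$ and $f^{-m}$ have conjugate cores for some $m>0$. By Lemma~\ref{lem:extend}, the first factor in
\[
f^{2mk}=\big(f^{mk}h_kf^{mk}h_k^{-1}\big)\big(h_kf^{-mk}h_k^{-1}f^{mk}\big)
\]
fixes a loop, and the second factor is a commutator. So $\cl(f^{2mk})\le C+1$ for all $k$, and $\scl(f)=0$.
\end{proof}

The proof gives the following, which we will need for $bV$.

\begin{corollary}\label{cor:bounded}
If $f\in G$ has bounded orbits in $\LL$, or is loxodromic and not chiral, then $\cl_G(f^n)$ is bounded.\qed
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:open}]
After a change of coordinates, $K$ lies on the unit circle and has the form $\{y\}\cup\bigcup_{i\in\Z}K_i$. Here the $K_i$ are Cantor sets in disjoint arcs, which occur in cyclic order and accumulate on $y$ from both sides. Let $f$ be the radial extension of a circle homeomorphism with $f(K_i)=K_{i+1}$. It permutes the pairwise disjoint loops that run radially in and around the $K_i$. So $\scl(f)=0$.

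For $n\geq1$ let $K'_n=\{y\}\cup\bigcup_{|i|>n}K_i$. By changing the circle homeomorphism on the small arc that contains $K_n\cup K'_n$, we obtain $f_n\in G$ that cyclically permutes the $r=2n+2$ sets $K_{-n},\dots,K_n,K'_n$. It acts as a rotation on the subsurface $W_n$ whose holes surround these sets. Let $t_n$ be the Dehn twist about a small curve around $K_n\cup K_n'$. The $f_n$-orbit of this curve fills $W_n$. By a theorem of Fathi \cite{fathi}, $t_n^jf_n$ is therefore pseudo-Anosov on $W_n$ for all large $j$.

The mapping class group of $W_n$ that fixes $p$ is $B_r$ modulo its centre. The exponent sum minus $r(r-1)$ times the fractional Dehn twist coefficient descends to a homogeneous quasimorphism on this group. It takes the value $\pm2$ on $t_n$, so it is non-zero on $t_n^jf_n$ for large $j$. By Lemma~\ref{lem:pA}, we can thus choose $j_n$ so that $t_n^{j_n}f_n$ is loxodromic and chiral. These elements have positive $\scl$. They converge to $f$, since they differ from $f$ only in discs that shrink to $y$.
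\end{proof}

\section{Stable commutator length on $bV$}

\subsection{Passing from $G$ to $bV$}

We first lift our results to the central extension $\tG$.

\begin{proposition}\label{prop:central}
Let $f\in\tG$. If $\scl_G(\pi f)=0$, then $\scl_{\tG}(f)=|\rot(f)|/2$. If $\cl_G(\pi f^n)$ is bounded and $\rot(f)=0$, then $\cl_{\tG}(f^n)$ is bounded.
\end{proposition}

\begin{proof}
Let $q$ be a homogeneous quasimorphism on $\tG$. Then $q-q(z)\rot$ descends to $G$, so it vanishes on $f$ when $\scl_G(\pi f)=0$. Thus $q(f)=q(z)\rot(f)$, and Bavard duality gives $\scl(f)=|\rot(f)|\scl(z)$. Taking $q=\rot$ shows that $\scl(z)\ge1/2$.

For the reverse inequality, cover $K$ by three leaf discs. The lantern relation can be written as
\[
t_{12}t_{13}=z^{\pm1}t_1t_2t_3t_{23}^{-1},
\]
where $t_i$ is the twist around the $i$th disc and $t_{ij}$ is a twist around two of the discs. The factors on the right commute. Each $t_i$ and $t_{ij}$ is conjugate into $H$, on which $q$ vanishes by Lemma~\ref{lem:upper}. Hence
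\[
|q(z)|=|q(t_{12}t_{13})-q(t_{12})-q(t_{13})|\le D(q),
\]
and so $\scl(z)\le1/2$.

For the second statement, suppose that $\pi f^n$ is a product of $k$ commutators. Then $f^n$ is a product of $k$ commutators and some $z^j$. Evaluating $\rot$ gives $|j|\le2k$. Since $\tG$ is perfect, this bounds $\cl_{\tG}(f^n)$ in terms of $k$.
\end{proof}

\begin{proposition}\label{prop:transfer}
For every $g\in bV$ we have $\cl_{\tG}(g)\le\cl_{bV}(g)\le\cl_{\tG}(g)+4$. In particular $\scl_{bV}(g)=\scl_{\tG}(g)$.
\end{proposition}

\begin{proof}
The first inequality is clear. Suppose that $g$ is a product of $k$ commutators in $\tG$. Since $bV$ is dense and $H$ is open, there is a product $g'$ of $k$ commutators in $bV$ such that $g'^{-1}g\in H\cap bV$. So it suffices to show that $\cl_{bV}\le4$ on $H\cap bV$.

Write an element of $H\cap bV$ as $[T_-,\beta,T_+]$ with non-trivial trees. It fixes the vertical chord between $D_0$ and $D_1$. So $\beta$ is the product of a braid on the strands to the left of this chord and a braid on the strands to its right. Hence $H\cap bV=bV_0\times bV_1$, where $bV_i$ is the copy of $bV$ supported in $D_i$.

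For every $m$, some $x\in bV$ cyclically permutes $m+1$ leaf discs, one of which is $D_i$. The subgroups $x^jbV_ix^{-j}$, for $0\le j\le m$, then commute pairwise. By a theorem of Burago, Ivanov and Polterovich \cite[Theorem~2.2]{BIP}, this implies that each element of the commutator subgroup of $bV_i$ is a product of two commutators in $bV$. Since $bV_i$ is perfect, we are done.
\end{proof}

\subsection{Dynamics of elements of $bV$}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Let $g\in bV$. Both conclusions are unaffected by passing to a power. By Brin's description of the dynamics of Thompson's group $V$ \cite[Section~10]{brin04}, we may therefore assume that $K=P\sqcup Q$, with $P$ and $Q$ clopen, where:
\begin{itemize}
\item $g$ fixes $P$ pointwise;
\item $g$ has finitely many fixed points in $Q$, each a sink or a source;
\item every other point of $Q$ converges to a sink in forward time and to a source in backward time.
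\end{itemize}
Represent $g$ by a homeomorphism that is a positive homothety on each leaf disc of a non-trivial tree. We can then choose disjoint sets $E$, $A$ and $B$, each a finite disjoint union of discs $D_w\neq D$, as follows. The set $E$ is fixed pointwise and $E\cap K=P$. The set $A$ satisfies $gA\subset\operatorname{int}A$, and $g^nA$ shrinks to the set of sinks as $n\to\infty$. The set $B$ satisfies $g^{-1}B\subset\operatorname{int}B$, and $g^{-n}B$ shrinks to the set of sources. Every point of $Q$ that is not a source lies in $g^{-n}A$ for all large $n$.

From now on all curves are taken to be geodesics. Define
\begin{align*}
\VV^+&=\{\text{rays disjoint from $\partial E$ and from $g^n\partial B$ for all $n\in\Z$}\},\\
\VV^-&=\{\text{rays disjoint from $\partial E$ and from $g^n\partial A$ for all $n\in\Z$}\}.
\end{align*}
These are closed $g$-invariant subsets of $\Sc$. They are exchanged when $g$ is replaced by $g^{-1}$.

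\emph{Step 1: the case where $\VV^-$ or $\VV^+$ contains a loop.} By symmetry, say $x\in\VV^-$ is a loop. Let $F$ be a finite subset of its orbit. Then $W(F)$ misses $E$ and every $g^{-n}A$. Each hole of $W(F)$ contains a point of $K$ that is not a source, and therefore contains a component of $E$ or of $A$. So the number of holes is bounded. As $F$ grows, $W(F)$ stabilises to a $g$-invariant finite-type subsurface $W$.

Consider the Nielsen--Thurston component of $g|_W$ that contains $p$. If it is pseudo-Anosov, then $g$ is loxodromic and has periodic rays, by Theorem~\ref{thm:BW}. If it is periodic, then $g$ has a periodic loop. Either way the theorem holds. So we assume from now on that neither $\VV^+$ nor $\VV^-$ contains a loop.

\emph{Step 2: every ray in $\VV^-$ crosses $g^n\partial B$ for all $n$, and every ray in $\VV^+$ crosses $g^n\partial A$ for all $n$.} Suppose that $v\in\VV^-$ misses $g^n\partial B$. For large $m$ the discs in $E\cup g^nB\cup g^{-m}A$ cover $K$. Let $Y_m$ be the component containing $N$ of the complement of their boundary geodesics. It is a $\pi_1$-injective subsurface of finite type, and $Y_m\setminus N$ is relatively compact in $S$. We have $v\subset Y_{m+1}\subset Y_m$.

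If $Y_m$ had just one hole, it would be a punctured disc. Its lift at $\infty$ would then lie within a bounded distance of a horoball, and could not contain the lift of $v$. So $Y_m$ has at least two holes, and hence contains an essential simple arc from $p$ to $p$. The number of holes does not increase with $m$, so the inclusions $Y_{m+1}\subset Y_m$ are eventually homotopy equivalences. Thus one such arc can be isotoped into every $Y_m$. It defines a loop in $\VV^-$, a contradiction. The second assertion is symmetric.

\emph{Step 3: for every loop $x$, the accumulation points of $g^nx$ as $n\to\pm\infty$ lie in $\VV^\pm$.} Let $v$ be an accumulation point as $n\to+\infty$. The loop $x$ misses $g^{-j}\partial B$ for all large $j$. So for each $k$, the loop $g^nx$ misses $g^k\partial B$ for all large $n$. Hence $v$ misses every $g^k\partial B$. If $v$ met $\partial E$, then the lasso around the first component that it meets would be a loop in $\VV^+$. So $v\in\VV^+$. The other case is symmetric.

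By Steps 2 and 3, $\VV^+$ and $\VV^-$ are disjoint non-empty closed invariant sets. A circle homeomorphism with irrational rotation number has a unique minimal set, so $\rot(g)$ is rational. Pass to a power of $g$ that has fixed points in $\Sc$. By Step~3, every loop lies in a component $I$ of $\Sc\setminus\operatorname{Fix}(g)$ whose attracting endpoint $v_I^+$ lies in $\VV^+$ and whose repelling endpoint $v_I^-$ lies in $\VV^-$. There are only finitely many such intervals, because $\VV^+$ and $\VV^-$ are a positive distance apart.

\emph{Step 4: if $v_I^+$ crosses $v_J^-$ for all such intervals $I$ and $J$, then $g$ is loxodromic.} Choose a fundamental domain for $g$ in each interval, with compact closure in that interval. For a loop $x$, let $\eta(x)$ be the integer $n$ such that $g^{-n}x$ lies in one of these domains. Then $\eta(gx)=\eta(x)+1$. Since crossing is an open condition, there is $m>0$ such that $x$ crosses $y$ whenever $\eta(x)\ge m$ and $\eta(y)\le-m$. Translating by powers of $g$, we see that $|\eta(x)-\eta(y)|<2m$ whenever $x$ and $y$ do not cross. Hence $\tau(g)\ge1/2m$.

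\emph{Step 5: otherwise $g$ has bounded orbits.} In this case there are disjoint rays $v^+\in\VV^+$ and $v^-\in\VV^-$, both fixed by $g$. By Step~2 we can form the lasso $x$ along $v^+$ around the first component of $\partial A$ that it meets. Similarly we form the lasso $y$ along $v^-$ around the first component of $\partial B$ that it meets. Since $v^+$ is fixed, $g^nx$ is a lasso along $v^+$ around a component of $g^n\partial A$. For $n\geq0$, the set $v^+\cup g^n\partial A$ is disjoint from $v^-\cup\partial B$. So $d(g^nx,y)\le1$ for all $n\ge0$.
\end{proof}

We now have everything needed for our second main result.

\begin{proof}[Proof of Theorem~\ref{thm:bV}]
Since $\scl_{bV}(g)\ge\scl_G(\pi g)$, part (i) follows from Theorem~\ref{thm:G}. Suppose that $g$ is not a chiral loxodromic element. Then $\scl_G(\pi g)=0$, so $\scl_{bV}(g)=|\rot(g)|/2$ by Propositions~\ref{prop:central} and~\ref{prop:transfer}. This number is rational by Theorem~\ref{thm:dichotomy}, which proves (ii).

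Finally, suppose that $\scl_{bV}(g)=0$. Then $\rot(g)=0$. By (i) and Theorem~\ref{thm:dichotomy}, $g$ either has bounded orbits, or is loxodromic and not chiral. So $\cl_G(\pi g^n)$ is bounded, by Corollary~\ref{cor:bounded}. Propositions~\ref{prop:central} and~\ref{prop:transfer} now give (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:braids}]
If the outer component of $\beta$ is periodic, then $[T,\beta,T]$ has a periodic loop, so it is not loxodromic. If the outer component is pseudo-Anosov, then $[T,\beta,T]$ is loxodromic, and this component is its core by Lemma~\ref{lem:pA}. The first statement thus follows from Theorem~\ref{thm:bV}. For the second, let $n\geq2$ and let $\delta\in B_n$ be the product of the standard generators in order. It is periodic, with fractional Dehn twist coefficient $1/n$. Hence $\scl\big([T,\delta^k,T]\big)=k/2n$ for every $k\ge0$.
\end{proof}

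\end{document}
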